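\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\textbf{Limiting laws of the iterated integrals of Brownian motion\\[.3cm] penalized by their number of zeros}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.5cm}

\noindent\textbf{Abstract:} Let $N_t$ be the number of zeros up to time $t$ of the $m$-fold integral of a Brownian motion, $m\geq1$. We determine all the limiting laws produced by weights depending on $N_t$. Uniformly in $n\geq0$, the process conditioned on $\{N_t=n\}$ approaches a Doob transform, which the ratio $n/\ln t$ selects from a compact one-parameter family. It follows that a weight $f(N_t)$ satisfies the penalization principle if and only if its expectation is regularly varying. It also follows that the penalization by the $n^{\text{th}}$ passage time leads to the process conditioned not to vanish if and only if $n=o(\ln t)$. Profeta had obtained this limit for $m=1$ and fixed $n$. Our proofs use positive operators in place of explicit formulae.

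\section{Introduction}

A penalization consists in reweighting the law of a process by a functional of its path up to time $t$, and then letting $t$ tend to infinity. Take for example the integrated Brownian motion $X_t=x+\int_0^tB_u\,du$ with $x>0$ and $B_0=y$, and call $T^{(1)}<T^{(2)}<\dots$ its zeros. Groeneboom, Jongbloed and Wellner \cite{GJW} found a function $h$ such that $\Pb(T^{(1)}>t)$ is equivalent to a constant times $h(x,y)t^{-1/4}$. For an event $\Lambda_s$ determined at time $s$, this leads to
\begin{equation}\label{eq:GJW}
\Pb\big(\Lambda_s\,|\,T^{(1)}>t\big)\xrightarrow[t\to+\infty]{}\E\left[1_{\Lambda_s}1_{\{T^{(1)}>s\}}\frac{h(X_s,B_s)}{h(x,y)}\right].
\end{equation}
General weights are covered by the following notion.

\begin{definition}
A non-negative process $(\Gamma_t)$ with $0<\E[\Gamma_t]<\infty$ satisfies the penalization principle if there is a probability $\Q$ on $\F_\infty$ such that $\E[1_{\Lambda_s}\Gamma_t]/\E[\Gamma_t]\to\Q(\Lambda_s)$ as $t\to+\infty$, for all $s\geq0$ and $\Lambda_s\in\F_s$.
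\end{definition}

For Brownian motion, the theory is due to Roynette, Vallois and Yor, see \cite{RVY,RY} and the unified treatment \cite{NRY}. Profeta \cite{Pro} took up the integrated Brownian motion. Using formulae of Lachal \cite{Lac}, he proved that $\Pb(T^{(n)}>t)$ is equivalent to a multiple of $h(x,y)t^{-1/4}(\ln t)^{n-1}$ for each fixed $n$. He deduced that the limit (\ref{eq:GJW}) does not change when $T^{(1)}$ is replaced by $T^{(n)}$. Still for fixed $n$, Profeta and Simon \cite{PS} obtained the order of these tails for integrated stable processes, and the case $n=1$ was extended to integrated random walks in \cite{DW,BDW}. In the physics literature, the generating function of the number of zeros is known as the partial survival probability \cite{MB}. Its exponent for the integrated Brownian motion was computed by Burkhardt \cite{Bur} and by De Smedt, Godr\`eche and Luck \cite{DGL}.

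Our purpose is to remove every restriction on $n$, on the weight given to the number $N_t$ of zeros, and on the number $m$ of integrations. We construct a family of laws $(\Q^p,\ 0\leq p\leq p_*)$ and an increasing homeomorphism $\pp:[0,+\infty]\to[0,p_*]$ such that
$$\sup_{n\geq0}\ \sup_{\Lambda_s\in\F_s}\left|\Pb(\Lambda_s\,|\,N_t=n)-\Q^{\pp(n/\ln t)}(\Lambda_s)\right|\xrightarrow[t\to+\infty]{}0 .$$
The law $\Q^0$ is that of the process conditioned not to vanish, and $\Q^1$ is the original law. The critical law $\Q^{p_*}$ governs the whole range $n\gg\ln t$, and under it the process is recurrent. For $m=1$ we have $p_*=2$ and $\pp(x)=4\pi x/\sqrt{9+4\pi^2x^2}$. For $m\geq2$ we do not compute $p_*$ or $\pp$.

Several classical ideas enter the proofs: the two Lamperti transformations, Nagaev's spectral method \cite{Nag} and its version for Markov additive processes \cite{NN}, a saddle point in the manner of Selberg \cite{Sel}, and the extraction of a Bernoulli part \cite{McD}. The hardest range is $n\gg\ln t$, where the saddle point runs into the singularity $p_*$. We treat it by a Harnack inequality and a Liouville theorem.

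\medskip\noindent The paper is arranged in the following way:
\begin{itemize}
\item[-] Section \ref{sec:2} introduces the laws $\Q^p$.
\item[-] In Section \ref{sec:3} we condition on $\{N_t=n\}$ and obtain the uniform limit above.
\item[-] Section \ref{sec:4} gives a necessary and sufficient condition for the penalization principle with an arbitrary function of $N_t$.
\item[-] Section \ref{sec:5} returns to the $n^{\text{th}}$ passage time, with $n$ allowed to depend on $t$.
\item[-] The two long proofs are gathered in Sections \ref{sec:6} and \ref{sec:7}.
\end{itemize}

\section{Preliminaries}\label{sec:2}

\subsection{Notations}

Fix $m\geq1$ and let $X$ be a process of class $C^m$ whose $m^{\text{th}}$ derivative is a Brownian motion $B$. The vector $Z=(X,X',\dots,X^{(m)})$ is a Gaussian strong Markov process, with a positive transition density $q_t(z,w)$. We realize it on the canonical space, with filtration $(\F_t)$, and write $\Pb_z$ for its law from $z=(z_0,\dots,z_m)$. Set
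$$\delta_rz=\big(r^{m-k+1/2}z_k\big)_{0\leq k\leq m},\qquad |z|=\sum_{k=0}^m|z_k|^{1/(m-k+1/2)},\qquad d=\frac{(m+1)^2}{2},\qquad b=\frac{d-1}{2}.$$
Then $|\delta_rz|=r|z|$ and $\det\delta_r=r^d$. Under $\Pb_z$, the process $(\delta_rZ_{t/r})$ has law $\Pb_{\delta_rz}$. A function has \emph{degree} $a$ if $f(\delta_rz)=r^af(z)$. Let $E=\R^{m+1}\setminus\{0\}$ and $\Sigma=\{|z|=1\}$.

All starting points are taken in $E$. By Bulinskaya's lemma \cite[Chapter 1]{AW}, $X$ and $X'$ a.s.\ do not vanish together at a positive time, so $Z$ stays in $E$. We put
$$N_t=\#\{s\in(0,t]:X_s=0\},\qquad T^{(n)}=\inf\{t:N_t\geq n\},$$
$$u_n(t,z)=\Pb_z(N_t=n),\qquad v_n(t,z)=\Pb_z(N_t\geq n)\qquad(n\in\mathbb Z).$$
Lemma \ref{lem:mom} will show that $N_t$ is finite. Scaling gives $u_n(t,\delta_rz)=u_n(t/r,z)$, and the same for $v_n$. Since $N$ is unchanged by $Z\mapsto-Z$, \emph{we identify $z$ with $-z$}: all functions on $E$ are even, and densities are taken modulo sign, except when we describe paths. We agree that $0^0=1$. The positive constants $C,\eps,\eta$ may change from line to line.

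We recall the standard description of bridges. Given $Z_0=z$ and $Z_t=w$, the path $X$ is the sum of two terms. The first is the polynomial of degree at most $2m+1$ with these boundary data. The second is a centered Gaussian process, not depending on $(z,w)$, whose support consists of all $C^m$ functions with null boundary data. Its Cameron--Martin norm is given by $\int_0^t(\phi^{(m+1)})^2$. Put $Jz=((-1)^kz_k)_k$. Then $q_t(z,w)=q_t(Jw,Jz)$, and time reversal of $X$ maps the bridge from $z$ to $w$ onto the bridge from $Jw$ to $Jz$.

\begin{lemma}\label{lem:supp}
For $z\in E$, $t>0$ and $j\geq0$, the measure $\Pb_z(N_t=j,\,Z_t\in dw)$ has, modulo sign, an a.e.\ positive density.
\end{lemma}

\begin{proof}
Let $w_0\neq0$. Choose a smooth $\phi$ with boundary data $z$ and $\pm w$ which has exactly $j$ zeros in $(0,t]$, all simple. A function with the same boundary data and $C^m$-close to $\phi$ also has $j$ zeros in $(0,t]$. Indeed, near time $0$ its sign is that of the first non-zero coordinate of $z$. The bridge charges this neighborhood of $\phi$.
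\end{proof}

\subsection{A one-parameter family of martingales}

\begin{theorem}\label{theo:fam}
There exist $p_*\in(1,+\infty)$, a continuous increasing function $\lambda$ on $[0,p_*]$, and functions $h_p:E\to(0,+\infty)$ of degree $-\lambda(p)$, with the following properties.
\begin{enumerate}[$i)$]
\item For $0\leq p\leq p_*$, the process $M^p_t=p^{N_t}h_p(Z_t)$ is a $\Pb_z$-martingale. The map $p\mapsto h_p(w)/h_p(z)$ is continuous on $[0,p_*]$ for all $z,w\in E$.
\item For $p<p_*$, we have $\E_z[p^{N_t}]\sim h_p(z)\,t^{\lambda(p)}$ as $t\to+\infty$.
\item We have $\lambda(1)=0$ and $\lambda(p_*)=b$. On $[0,p_*)$, the function $\lambda$ is analytic, and $c(p)=p\lambda'(p)$ has a positive derivative. Moreover $c(p)\to c(p_*):=+\infty$ as $p\uparrow p_*$.
\item Let $\Q^p_z$ be the probability with density $M^p_t/h_p(z)$ with respect to $\Pb_z$ on each $\F_t$. Then $N_t/\ln t\to c(p)$, $\Q_z^p$-a.s. Under $\Q_z^{p_*}$, we also have $\liminf_{t\to+\infty}|Z_t|=0$ a.s.
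\end{enumerate}
\end{theorem}

The proof occupies Section \ref{sec:6}. We write
$$\pp=c^{-1}:[0,+\infty]\to[0,p_*],\qquad\theta=-\lambda(0)>0,\qquad\kappa=\lambda'(0)>0 .$$
Note that $h_1=1$, so that $\Q^1_z=\Pb_z$, and that $X$ has no positive zero under $\Q^0_z$.

\begin{remark}\label{rem:explicit}\ \\
- Let $m=1$, $z=(0,1)$ and $0<p<p_*$. By Point $iv)$, $T^{(1)}$ is $\Q^p_z$-a.s.\ finite. Optional stopping then gives $p\,\E_z[|B_{T^{(1)}}|^{-2\lambda(p)}]=1$. McKean's formula \cite{McK} states that $\E_z[|B_{T^{(1)}}|^{s-1}]$ equals $1/(2\cos(\pi s/3))$ for $|s|<3/2$, and is infinite otherwise. As $b=1/2$, we get
$$\lambda(p)=\frac{3}{2\pi}\arcsin\frac p2-\frac14,\qquad p_*=2,\qquad\pp(x)=\frac{4\pi x}{\sqrt{9+4\pi^2x^2}} .$$
This is the exponent of \cite{Bur,DGL}.\\
- For every $m$, differentiating the expansion (\ref{eq:E1}) below at $\zeta=1$ gives $c(1)=\lim\E_z[N_t]/\ln t$. By Rice's formula, the intensity of zeros at a large time $s$ is equivalent to $\sqrt{\det\mathrm{Cov}(X_s,X'_s)}/(\pi\mathrm{Var}X_s)$. Hence
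$$c(1)=\frac1{2\pi}\sqrt{\frac{2m+1}{2m-1}} .$$
\end{remark}

\section{Penalization with a prescribed number of zeros}\label{sec:3}

Everything rests on the following ratio limit, proved in Section \ref{sec:7}.

\begin{proposition}\label{prop:ratio}
Let $z,w\in E$, $s\geq0$ and $j\in\N$. If $t\to+\infty$ and $n\geq0$ varies so that $n/\ln t\to x\in[0,+\infty]$, then
$$\frac{u_{n-j}(t-s,w)}{u_n(t,z)}\longrightarrow p^j\,\frac{h_p(w)}{h_p(z)}\qquad\text{with }p=\pp(x).$$
\end{proposition}

Let $\|\cdot\|_s$ denote the total variation norm on $\F_s$. Our main result is the following.

\begin{theorem}\label{theo:main}
For every $m\geq1$, $z\in E$ and $s\geq0$,
$$\lim_{t\to+\infty}\ \sup_{n\geq0}\ \left\|\Pb_z(\,\cdot\,|\,N_t=n)-\Q_z^{\pp(n/\ln t)}\right\|_s=0 .$$
\end{theorem}

\begin{proof}
By Theorem \ref{theo:fam} $i)$ and Scheff\'e's lemma, $p\mapsto\Q^p_z$ is continuous for $\|\cdot\|_s$. Since $[0,+\infty]$ is compact, it is enough to consider a sequence of pairs $(t,n)$ along which $n/\ln t\to x$. On $\F_s$, the conditioned law has density $u_{n-N_s}(t-s,Z_s)/u_n(t,z)$. By Proposition \ref{prop:ratio}, this converges a.s.\ to $M_s^{\pp(x)}/h_{\pp(x)}(z)$, which has mean $1$. Scheff\'e's lemma applies again.
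\end{proof}

The same compactness argument shows that, uniformly in $n$ and for each $r>0$,
\begin{equation}\label{eq:unif}
\frac{u_{n-1}(t,z)}{u_n(t,z)}=\pp\Big(\frac n{\ln t}\Big)+o(1),\qquad\frac{u_n(rt,z)}{u_n(t,z)}=\frac{u_n(t,\delta_{1/r}z)}{u_n(t,z)}=r^{\lambda(\pp(n/\ln t))}+o(1).
\end{equation}

\section{Penalization with a function of the number of zeros}\label{sec:4}

Fix $z\in E$. Let $f_t:\N\to[0,+\infty)$ be such that $F(t)=\E_z[f_t(N_t)]\in(0,+\infty)$. We denote by $\mu_t$ the law of $\pp(N_t/\ln t)$ under $\Pb_z^{(t)}=\frac{f_t(N_t)}{F(t)}\cdot\Pb_z$.

\begin{theorem}\label{theo:gen}\
\begin{enumerate}[$i)$]
\item The weight $(f_t(N_t))$ satisfies the penalization principle if and only if $\mu_t$ has a weak limit $\mu$. In that case $\Pb_z^{(t)}\to\int\Q_z^p\,\mu(dp)$ for every norm $\|\cdot\|_s$.
\item Assume that $f_t=f$ does not depend on $t$. Then the penalization principle holds if and only if $F$ is regularly varying at infinity. In that case the index of $F$ is $\lambda(p)$ for a unique $p\in[0,p_*]$, and the limiting law is $\Q^p_z$.
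\item If $f_t=f$ and $f(n)^{1/n}\to p\in[0,p_*]$, then the penalization principle holds, with limit $\Q^p_z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Averaging Theorem \ref{theo:main} over $n$ gives $\|\Pb^{(t)}_z-\int\Q^p_z\,\mu_t(dp)\|_s\to0$. Since $p\mapsto\Q^p_z$ is norm continuous on a compact interval, weak convergence of $\mu_t$ along a sequence implies norm convergence of the mixtures along it. Point $i)$ will follow once we know that a mixture determines $\mu$. By Lemma \ref{lem:supp}, its density on $\F_1$ determines the numbers
$$\int p^j\,\frac{h_p(w)}{h_p(z)}\,\mu(dp),\qquad j\geq0,$$
for a.e.\ $w$. For one such $w$, these are the moments of a compactly supported measure, and they determine $\mu$.

For Point $ii)$, the second relation in (\ref{eq:unif}) yields
$$\frac{F(rt)}{F(t)}=\int r^{\lambda(p)}\mu_t(dp)+o(1).$$
If $\mu_t\to\mu$, the limit $\psi(r)=\int r^{\lambda(p)}\mu(dp)$ of this ratio satisfies $\psi(4)=\psi(2)^2$. Thus $2^{\lambda(p)}$ has zero variance under $\mu$. Hence $\mu$ is a Dirac mass at some $p$, and $F$ is regularly varying with index $\lambda(p)$. Conversely, let $F$ be regularly varying with index $\alpha$. Every limit point of $(\mu_t)$ has $\psi(r)=r^\alpha$, so it is the Dirac mass at $\lambda^{-1}(\alpha)$. Therefore $\mu_t$ converges.

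For Point $iii)$, suppose first that $p>0$, and set $a_n=p^nu_n(t,z)$.
\begin{itemize}
\item[-] If $0<x_1<x_2<c(p)$, then (\ref{eq:unif}) gives $a_{n-1}\leq(1-\eta)a_n$ for $n\leq x_2\ln t$ and $t$ large. We compare with the index $\lfloor x_2\ln t\rfloor$ and use $f(n)=p^ne^{o(n)}$. This gives $f(n)u_n(t,z)\leq t^{-\eps}F(t)$ for all $n\leq x_1\ln t$.
\item[-] If $c(p)<x_2<x_1$, then $a_n\leq(1-\eta)a_{n-1}$ for $n\geq x_2\ln t$. In the same way, $f(n)u_n(t,z)\leq e^{-\eps n}F(t)$ for all $n\geq x_1\ln t$.
\end{itemize}
So $\mu_t$ concentrates at $p$. Suppose now that $p=0$, and take $n_0$ with $f(n_0)>0$. By (\ref{eq:fixed}) below, $F(t)\geq f(n_0)u_{n_0}(t,z)\geq\eps t^{-\theta}$. On the other hand, $\sup_{n\geq x\ln t}f(n)$ decays faster than any power of $t$ for each $x>0$. Hence $\mu_t$ concentrates at $0$.
\end{proof}

\begin{remark}\ \\
- Every $\mu$ occurs in Point $i)$, since a suitable $f_t$ gives $N_t$ any prescribed law.\\
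- The principle can fail for an indicator function. Let $f$ be the indicator of $\{n_1,n_2,\dots\}$, with $n_{k+1}/n_k\to+\infty$, and suppose that the limit is $\Q^p_z$. The times $\ln t=\sqrt{n_kn_{k+1}}$ force $p\in\{0,p_*\}$. At the times $\ln t=n_k/c(1)$, (\ref{eq:saddle}) below gives $\eps(\ln t)^{-1/2}\leq F(t)\leq1$, which forces $p=1$.
\end{remark}

\section{Penalization with the $n^{\text{th}}$ passage time}\label{sec:5}

\begin{theorem}\label{theo:Tn}
Let $m\geq1$ and $z\in E$.
\begin{enumerate}[$i)$]
\item For fixed $n\geq1$, as $t\to+\infty$,
$$\Pb_z(T^{(n)}>t)\sim h_0(z)\,\frac{(\kappa\ln t)^{n-1}}{(n-1)!\;t^{\theta}} .$$
\item If $n=n(t)\geq1$ and $n/\ln t\to x\in[0,+\infty]$, then for every norm $\|\cdot\|_s$,
$$\Pb_z(\,\cdot\,|\,T^{(n)}>t)\longrightarrow\Q_z^{\min(\pp(x),1)},\qquad\Pb_z(\,\cdot\,|\,T^{(n)}\leq t)\longrightarrow\Q_z^{\max(\pp(x),1)} .$$
\item For an arbitrary $n=n(t)\geq1$, the law $\Pb_z(\,\cdot\,|\,T^{(n)}>t)$ converges to $\Q^0_z$ if and only if $n=o(\ln t)$. It converges to $\Pb_z$ if and only if $\liminf n/\ln t\geq c(1)$.
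\end{enumerate}
\end{theorem}

\begin{remark}
The theorem of \cite{Pro} on $T^{(n)}$ is the case of $m=1$ and constant $n$. There Remark \ref{rem:explicit} gives $\theta=1/4$ and $\kappa=3/(4\pi)$, in agreement with \cite{DGL}. The arXiv version of \cite{Pro} has $3/(2\pi)$ in place of $\kappa$, which has no effect on the limiting law.
\end{remark}

\begin{proof}
Since $\{T^{(n)}>t\}=\{N_t<n\}$, Point $i)$ follows from (\ref{eq:fixed}) below. By (\ref{eq:unif}), for each $\eps>0$ and all large $t$, the sequence $j\mapsto u_j(t,z)$ increases at a geometric rate for $j\leq(c(1)-\eps)\ln t$. It decreases at a geometric rate for $j\geq(c(1)+\eps)\ln t$. Consequently $N_t/\ln t$ converges in probability to $\min(x,c(1))$ given $\{N_t<n\}$, and to $\max(x,c(1))$ given $\{N_t\geq n\}$. Point $ii)$ now follows from Theorem \ref{theo:gen} $i)$. Point $iii)$ follows by taking subsequences, the laws $\Q^p_z$ being distinct on $\F_1$.
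\end{proof}

\section{Appendix: Proof of Theorem \ref{theo:fam}}\label{sec:6}

We first construct $p_*$ and $h_{p_*}$ from a scale-invariant Markov chain. The function $h_{p_*}$ then provides the bound needed to treat all $p<p_*$.

\subsection{A scale-invariant time step}

Let $A_t=\int_0^tds/|Z_s|$ and let $(\tau_u)$ be its inverse.

\begin{lemma}\label{lem:mom}
We have $A_\infty=+\infty$ a.s. For every $q>0$ there is $C$ such that, for all $\omega\in\Sigma$ and $u\geq0$,
$$\E_\omega\Big[e^{qN_{\tau_u}}\sup_{t\leq\tau_u}\big(|Z_t|^q+|Z_t|^{-q}\big)\Big]\leq Ce^{Cu}.$$
\end{lemma}

\begin{proof}
Let $R_1=\inf\{t:|Z_t-Z_0|\geq\eta|Z_0|\}$, which is a.s.\ finite, and let $R_2,R_3,\dots$ be its iterates. Fix $\eta<1/(m+1)$ so small that $|Z_t|/|Z_0|\in[1/2,2]$ on $[0,R_1]$. Some coordinate of $Z_0$ contributes at least $|Z_0|/(m+1)$ to $|Z_0|$, and this coordinate does not vanish on $[0,R_1]$. By Rolle's theorem, $X$ has at most $m$ zeros there.

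Under $\Pb_\omega$ we have $A_{R_1}\geq R_1/2$, and $\sup_\omega\Pb_\omega(R_1\leq s)\to0$ as $s\to0$. So $\eps_\beta=\sup_\omega\E_\omega[e^{-\beta A_{R_1}}]$ tends to $0$ as $\beta\to+\infty$. Let $I$ be the first $i$ with $A_{R_i}>u$. Scaling and the strong Markov property give $\Pb_\omega(I>i)\leq e^{\beta u}\eps_\beta^i$. It remains to note that $N_{\tau_u}\leq mI$ and that $2^{-I}\leq|Z_t|\leq2^I$ for $t\leq\tau_u$, and to take $\beta$ large.
\end{proof}

Let $U$ be an independent variable with density $g(u)=\sqrt{2/\pi}\,e^{-u^2/2}$ on $(0,+\infty)$, and set $\sigma=\tau_U$. Let $\sigma_1=\sigma,\sigma_2,\dots$ be its iterates, built with independent copies of $U$. For every $q>0$ and every functional $\Phi\geq0$,
\begin{gather}
\sup_{\omega\in\Sigma}\E_\omega\Big[e^{qN_\sigma}\sup_{t\leq\sigma}\big(|Z_t|^q+|Z_t|^{-q}\big)\Big]<\infty,\label{eq:mom}\\
\E_z[\Phi(\sigma,Z)]=\int_0^\infty\E_z\Big[\Phi(t,Z)\frac{g(A_t)}{|Z_t|}\Big]dt .\label{eq:law}
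\end{gather}
Let $\Omega_R=\{\sigma,|Z_\sigma|\in[1/R,R],\ N_\sigma\leq R\}$. Since $\sigma/U$ lies between the infimum and the supremum of $|Z|$ on $[0,\sigma]$, these two formulae give, uniformly in $\omega\in\Sigma$,
\begin{equation}\label{eq:OmegaR}
\lim_{R\to+\infty}\Pb_\omega(\Omega_R^c)=0,\qquad\Pb_\omega(\Omega_R,\ Z_\sigma\in dw)\leq C_R\,dw .
\end{equation}

\begin{lemma}\label{lem:minor}
There exist $\eps>0$, an interval $I\subset[2,3]$ of positive length, a closed ball $O\subset\{w_0>0\}$ and a bounded Borel map $j:\Sigma\to\N$ such that, modulo sign, for $\omega\in\Sigma$ and $i\in\{0,1\}$,
$$\Pb_\omega\big(\sigma\in dt,\ Z_\sigma\in dw,\ N_\sigma=j(\omega)+i\big)\geq\eps\,1_{I\times O}(t,w)\,dt\,dw .$$
\end{lemma}

\begin{proof}
Let $\phi_0\equiv1$. Let $\phi_1$ be smooth on $[0,1]$, equal to $1$ near $0$ and to $-1$ near $1$, with a single zero, which is simple. In a small $C^m$-neighborhood of $\phi_i$, paths have exactly $i$ zeros and $A_1$ is bounded. Take for $O$ a small ball centered at $(1,0,\dots,0)$. By scaling and continuity, for $y,w\in O$ and $t\in[1,1+\eta]$, the bridge of length $t$ from $y$ to $(-1)^iw$ satisfies $N_t=i$ and $A_t\leq C$ with probability at least $\eps$.

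Next, $\Pb_\omega(Z_1\in O)$ is bounded below on $\Sigma$. The functions $\omega\mapsto\Pb_\omega(\inf_{[0,1]}|Z|\leq r)$ are upper semicontinuous and decrease to $0$ as $r\downarrow0$, hence uniformly by Dini's theorem. So $A_1$ is tight uniformly in $\omega$, and so is $N_1$ by Lemma \ref{lem:mom}. We may therefore choose a bounded $j(\omega)$ with $\Pb_\omega(Z_1\in O,\ N_1=j(\omega),\ A_1\leq C)\geq\eps$. We conclude by (\ref{eq:law}) and the Markov property at time $1$.
\end{proof}

\subsection{Positive kernels}

\begin{lemma}\label{lem:PF}
On a $\sigma$-finite measure space with measure $dy$, let $V>0$ be measurable, and let $\B$ be the space of measurable functions with finite norm $\sup|f|/V$. Let $T$ be a bounded operator on $\B$ with compact square, given by a kernel such that $T(x,\cdot)>0$ a.e.\ for every $x$.
\begin{enumerate}[$i)$]
\item The spectral radius $r$ is a positive, algebraically simple eigenvalue, and the rest of the spectrum lies in a smaller disc. The eigenprojector is $f\mapsto\nu(f)h$, where $h>0$ and $\nu$ is a measure equivalent to $dy$. Every positive eigenfunction is a multiple of $h$.
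\item A kernel operator $T'$ on $\B$ with compact square and $|T'(x,y)|<T(x,y)$ a.e.\ has spectral radius less than $r$.
\item Suppose that $T_s(x,y)=T(x,y)\int e^{s\xi}\pi_{x,y}(d\xi)$, with probabilities $\pi_{x,y}$, defines an analytic family of bounded operators near $s=0$. Let $r(s)$ be the leading eigenvalue, and let $\Pi(dx,dy)=r^{-1}\nu(dx)T(x,y)h(y)\,dy$. Then
$$(\ln r)'(0)=\int\mathrm{Mean}(\pi_{x,y})\,d\Pi,\qquad(\ln r)''(0)\geq\int\mathrm{Var}(\pi_{x,y})\,d\Pi .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Jentzsch's theorem \cite[Theorem V.6.6]{Sch} concerns an operator on $L^q$, $1\leq q\leq\infty$, with an a.e.\ positive kernel and a compact power. It states that the spectral radius is a positive eigenvalue, strictly dominant, with a unique normalized eigenfunction, which is positive. We apply it to $V^{-1}TV$ on $L^\infty$ and to its preadjoint on $L^1$. This gives $h$ and $\nu$, and $\nu(h)>0$ gives algebraic simplicity. Null sets play no role, since $Tf$ depends only on the class of $f$.

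If $T'f=\zeta f$ with $f\neq0$ and $\zeta\neq0$, then $|\zeta|\nu(|f|)<\nu(T|f|)=r\nu(|f|)$. This proves $ii)$.

The first formula in $iii)$ is first order perturbation theory \cite[Chapter VII]{Kato}. For the second, apply Jensen's inequality to the stationary Markov chain with two-step law $\Pi$. It gives $\nu(T_s^kh)\geq r^k\exp(k\int\ln(T_s/T)\,d\Pi)$, whence $\ln r(s)-\ln r(0)\geq\int\ln(T_s/T)\,d\Pi$. Add the same inequality for $-s$, divide by $s^2$, and use Fatou's lemma.
\end{proof}

\subsection{The critical function}

For $p>0$ let $L^pf(z)=\E_z[p^{N_\sigma}f(Z_\sigma)]$. This operator preserves the degree. Functions of degree $a$ are determined by their restriction to $\Sigma$, and we write $L_{a,p}$ for the induced operator on bounded functions on $\Sigma$. By (\ref{eq:mom}) it is bounded and analytic in $(a,p)$. By (\ref{eq:law}) it has a positive kernel.

By (\ref{eq:mom}), (\ref{eq:OmegaR}) and the Cauchy--Schwarz inequality, the functions $L_{a,p}(\omega,\cdot)$ are uniformly integrable. If a bounded sequence $f_l$ converges weakly-$*$ in $L^\infty$, then $L_{a,p}f_l$ converges pointwise and boundedly, so $L_{a,p}^2f_l$ converges uniformly. Thus $L_{a,p}^2$ is compact.

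Let $\rho(a,p)$ be the spectral radius and $h_{a,p}$ the positive eigenfunction. Both depend analytically on $(a,p)$, after normalization. Lemma \ref{lem:PF} $iii)$, with $\xi=\ln|Z_\sigma|$ and then $\xi=N_\sigma$, gives $\partial_a^2\ln\rho>0$ and $\partial_p\rho>0$. Lemma \ref{lem:minor} shows that $h_{a,p}$ is bounded below on $\Sigma$, and that $\rho(a,p)\to+\infty$ as $p\to+\infty$.

We claim that
\begin{equation}\label{eq:sym}
\rho(a,p)=\rho(-2b-a,p).
\end{equation}
By (\ref{eq:law}), $L^pf(z)=\int\gamma(z,w)f(w)|w|^{-1}dw$, where
$$\gamma(z,w)=\int_0^\infty q_t(z,w)\,\E_z\big[g(A_t)p^{N_t}\,\big|\,Z_t=w\big]\,dt .$$
Scaling gives $\gamma(\delta_rz,\delta_rw)=r^{1-d}\gamma(z,w)$, and time reversal gives $\gamma(z,w)=\gamma(Jw,Jz)$ a.e. In polar coordinates $dw=r^{d-1}dr\,d\omega$, the kernel of $L_{a,p}$ is
$$\gamma_a(\omega,\omega')=\int_0^\infty\gamma(\omega,\delta_r\omega')r^{a+d-2}dr=\int_0^\infty\gamma(J\omega',\delta_{1/r}J\omega)r^{a-1}dr=\gamma_{1-d-a}(J\omega',J\omega).$$
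Integrating against $h_{1-d-a,p}(J\omega)h_{a,p}(\omega')$ proves (\ref{eq:sym}).

Hence $\rho(\cdot,p)$ has its unique minimum at $-b$, and $\rho(-b,1)<\rho(0,1)=1$. We define $p_*>1$ by
$$\rho(-b,p_*)=1,$$
and we set $h_{p_*}=h_*=h_{-b,p_*}$ and $M_t=p_*^{N_t}h_*(Z_t)$. Note that $C^{-1}|z|^{-b}\leq h_*(z)\leq C|z|^{-b}$. Let $\widehat\Pb_z$ be the law of the chain $(\sigma_k,Z_{\sigma_k},N_{\sigma_k})$ obtained by weighting its first $k$ steps by $M_{\sigma_k}/h_*(z)$, for every $k$.

\begin{lemma}\label{lem:crit}\
\begin{enumerate}[$i)$]
\item Under $\widehat\Pb_z$, a.s.\ $\sigma_k\to+\infty$, and $(Z_{\sigma_k})$ visits any given set of positive measure infinitely often.
\item If $H:E\to[0,+\infty)$ is measurable and $L^{p_*}H=H$, then $H$ is a multiple of $h_*$.
\item $M$ is a $\Pb_z$-martingale.
\end{enumerate}
\end{lemma}

\begin{proof}
$i)$ The projection of the chain on $\Sigma$ has a positive kernel and an invariant probability equivalent to $d\omega$. In the stationary regime the increments of $\ln|Z_{\sigma_k}|$ are ergodic. By Lemma \ref{lem:PF} $iii)$ their mean is $\partial_a\ln\rho(-b,p_*)=0$. Atkinson's theorem \cite{Atk} says that the partial sums $S_k$ of a centered, integrable, stationary ergodic sequence satisfy $\liminf|S_k|=0$ a.s. The first step has a density, so from every $z$ the chain a.s.\ returns infinitely often to some annulus $\{1/R\leq|y|\leq R\}$.

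Start from a point $y$ of this annulus and use Lemma \ref{lem:minor}. The next step lasts at least $2/R$ with probability bounded below. After two steps, the chain lies in a given set $S$ of positive measure with probability at least $\eps\int_{\delta_{|y|}O}\widehat\Pb_w(Z_{\sigma_1}\in S)\,dw$. This is a positive continuous function of $|y|$. The conditional Borel--Cantelli lemma gives $i)$.

$ii)$ The sequence $(H/h_*)(Z_{\sigma_k})$ is a non-negative $\widehat\Pb_z$-martingale, so it converges. By $i)$, $H/h_*$ is a.e.\ constant. It is then constant, because $H=L^{p_*}H$.

$iii)$ The semigroup $\mathcal S_uf(z)=\E_z[p_*^{N_{\tau_u}}f(Z_{\tau_u})]$ preserves the degree and commutes with $L^{p_*}=\int g(u)\mathcal S_u\,du$. By simplicity of the eigenvalue, $\mathcal S_uh_*=e^{\alpha u}h_*$ for some real $\alpha$. Since $\int g(u)e^{\alpha u}du=1$, we have $\alpha=0$. The Markov property at time $t$ then gives $\E_z[M_{\tau_u}|\F_t]=M_t$ on $\{\tau_u\geq t\}$. Taking for $u$ a sum of $k$ copies of $U$, we obtain
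$$\E_z[M_t;\sigma_k\geq t]=\E_z[M_{\sigma_k};\sigma_k\geq t]=h_*(z)\,\widehat\Pb_z(\sigma_k\geq t).$$
Letting $k\to+\infty$ yields $\E_z[M_t]=h_*(z)$ for all $z$ and $t$, which proves $iii)$.
\end{proof}

Since this last identity holds for all $z$ and $t$, the strong Markov property gives $\E_z[M_t|\F_\tau]=M_\tau$ on $\{\tau\leq t\}$ for every stopping time $\tau$. No regularity of $h_*$ is needed for this, and the same will be true of the other $M^p$. In particular $\widehat\Pb_z$ is the law of the chain under $\Q^{p_*}_z$, and Lemma \ref{lem:crit} $i)$ proves the last assertion of Theorem \ref{theo:fam}.

\subsection{The case $p<p_*$}

The process $Y_u=\delta_{e^{-u}}Z_{e^u-1}$ is an Ornstein--Uhlenbeck process. Its drift matrix is triangular, with eigenvalues $-k-\frac12$ for $0\leq k\leq m$. We choose a vector space norm such that $\|\E_z[Y_u]\|\leq e^{-u/4}\|z\|$ for all $u\geq0$. Let $\B$ be the space associated with $V(z)=|z|^{-b}+e^{\|z\|}$, and consider the semigroup
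$$K_u^\zeta f(z)=\E_z\big[\zeta^{N_{e^u-1}}f(Y_u)\big],\qquad\zeta\in\mathbb C,\ |\zeta|<p_* .$$

\noindent$\bullet$ \emph{Boundedness.} Let $u\in[0,1]$ and $1<p<p_*$. Define $r>1$ by $p^r=p_*$, and let $r'$ be its conjugate exponent. Lemma \ref{lem:crit} $iii)$ gives $\E_z[p_*^{N_{e^u-1}}|Y_u|^{-b}]\leq C|z|^{-b}$. By H\"older's inequality,
$$\E_z\big[p^{N_{e^u-1}}e^{\|Y_u\|}\big]\leq C|z|^{-b/r}\,\E_z\big[|Y_u|^{br'/r}e^{r'\|Y_u\|}\big]^{1/r'}\leq C\Big(\frac{1+|z|}{|z|}\Big)^{b/r}e^{\|z\|}\leq CV(z).$$
So $K^p_uV\leq C_pV$. By positivity, $K_u^\zeta$ is a power series in $\zeta$ which converges in operator norm for $|\zeta|<p_*$, uniformly in $u\in[0,1]$. We write $K_1^\zeta=\sum_j\zeta^jK_{(j)}$. Each $K_{(j)}$ has an a.e.\ positive kernel by Lemma \ref{lem:supp}, and is dominated by the Gaussian kernel $K_1^1$.

\medskip\noindent$\bullet$ \emph{Compactness.} As $b<d$, the function $|z|^{-b}$ is locally integrable. Hence $K_1^1V\leq W$, where $W(z)=C\exp(e^{-1/4}\|z\|)$. Let $(f_l)$ be bounded in $\B$, with $f_l/V\to f/V$ weakly-$*$. Then $g_l=K_{(j)}(f_l-f)$ tends to $0$ pointwise, and $|g_l|\leq CW$. By dominated convergence, $K_1^1|g_l|\to0$ uniformly on bounded sets. Also $K_1^1|g_l|\leq CW=o(V)$ at infinity. So $K_{(i)}g_l\to0$ in $\B$. Thus every $K_{(i)}K_{(j)}$ is compact, and so is $(K_1^\zeta)^2$.

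\medskip\noindent$\bullet$ \emph{Expansion.} For $0\leq p<p_*$, let $e^{\lambda(p)}$ be the leading eigenvalue of $K_1^p$, let $P_p$ be its projector, and let $h_p=P_p1>0$. These extend analytically to a complex neighborhood of $[0,p_*)$. The semigroup commutes with $P_p$, so $K_u^pP_p=e^{u\lambda(p)}P_p$. This holds first for real $p$, and then for complex $p$ by analyticity.

Now $\E_w[\zeta^{N_t}]=K^\zeta_{\ln(1+t)}1(w)$. So for fixed $w$ and $s$, uniformly for $\zeta$ near a given point of $[0,p_*)$,
\begin{equation}\label{eq:E1}
\E_w[\zeta^{N_{t-s}}]=t^{\lambda(\zeta)}\big(h_\zeta(w)+O(t^{-\eta})\big).
\end{equation}
If $\zeta\notin[0,p_*)$, Lemma \ref{lem:PF} $ii)$ applies to $K_1^\zeta$ and $K_1^{|\zeta|}$. So, uniformly on compact subsets of $\{|\zeta|<p_*\}\setminus[0,p_*)$,
\begin{equation}\label{eq:E2}
\big|\E_w[\zeta^{N_{t-s}}]\big|\leq Ct^{\lambda(|\zeta|)-\eta}.
\end{equation}
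Formula (\ref{eq:E1}) proves Point $ii)$. It gives $\lambda(1)=0$ and, by scaling, shows that $h_p$ has degree $-\lambda(p)$. The identity $K_u^ph_p=e^{u\lambda(p)}h_p$ then reads $\E_z[M_t^p]=h_p(z)$, so $M^p$ is a martingale. Lemma \ref{lem:PF} $iii)$ gives $c'(p)>0$ for $p>0$. Finally $c'(0)=\lambda'(0)=e^{-\lambda(0)}\nu(K_{(1)}h)>0$, where $\nu$ and $h$ are those of $K_1^0$.

\medskip\noindent$\bullet$ \emph{The limit $p\uparrow p_*$.} Let $0<p<p_*$. The function $h_p\in\B$ is bounded on $\Sigma$. By (\ref{eq:mom}) we may stop $M^p$ at $\sigma$, and we get $L^ph_p=h_p$. Therefore $h_p$ is a multiple of $h_{-\lambda(p),p}$, and
$$\rho(-\lambda(p),p)=1 .$$
As $\rho(-b,p)<1$, the increasing function $\lambda$ never takes the value $b$, so $\lambda<b$. Its limit at $p_*$ is a root of $\rho(-\,\cdot\,,p_*)=1$, hence equals $b$. It follows that $h_p(w)/h_p(z)\to h_*(w)/h_*(z)$. Moreover $\lambda'(p)=(\partial_p\rho/\partial_a\rho)(-\lambda(p),p)\to+\infty$, because $\partial_a\rho(-b,p_*)=0$. This completes Points $i)$ and $iii)$.

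\medskip\noindent$\bullet$ \emph{The number of zeros under $\Q^p_z$.} The case $p=0$ is clear. Let $0<p\leq p_*$ and $0<q<p_*/p$. Since $h_p\in\B$, the expectation of $q^{N_t}$ under $\Q^p_z$ satisfies
$$\Q_z^p[q^{N_t}]=(1+t)^{-\lambda(p)}\,\frac{K^{pq}_{\ln(1+t)}h_p(z)}{h_p(z)}\leq Ct^{\lambda(pq)-\lambda(p)}\qquad(t\geq1).$$
Take $q$ close to $1$. Markov's inequality shows that $\Q^p_z(N_t\leq x\ln t)$ for $x<c(p)$, and $\Q^p_z(N_t\geq x\ln t)$ for $x>c(p)$, are $O(t^{-\eta})$. The Borel--Cantelli lemma along $t=e^k$ and the monotonicity of $N$ give Point $iv)$.\qed

\section{Appendix: Proof of Proposition \ref{prop:ratio}}\label{sec:7}

We argue along sequences of pairs $(t,n)$. Passing to a subsequence, we may assume that $n$ is either constant or tends to infinity.

\subsection{The case $x<+\infty$}

Put $\ell=\ln t$.

\medskip\noindent$\bullet$ Let $n$ be constant. By (\ref{eq:E1}), $t^\theta\,\E_w[(y/\ell)^{N_{t-s}}]\to h_0(w)e^{\kappa y}$, locally uniformly in $y\in\mathbb C$. The Taylor coefficients converge, so
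\begin{equation}\label{eq:fixed}
u_n(t-s,w)\sim h_0(w)\,t^{-\theta}\,\frac{(\kappa\ell)^n}{n!} .
\end{equation}
This gives the result, with $p=0$.

\medskip\noindent$\bullet$ Let $n\to+\infty$, and take $p=\pp(n/\ell)$, which tends to $\pp(x)<p_*$. Cauchy's formula reads
$$u_{n-j}(t-s,w)=\frac{p^{j-n}}{2\pi}\int_{-\pi}^\pi\E_w\big[(pe^{i\varphi})^{N_{t-s}}\big]e^{i(j-n)\varphi}\,d\varphi .$$
Both $\ell p$ and $\ell pc'(p)$ are of order $n$. Since $\ell c(p)=n$, for $|\varphi|\leq\varphi_0$ small we have
$$\ell\big(\lambda(pe^{i\varphi})-\lambda(p)\big)-in\varphi=-\tfrac12\ell pc'(p)\varphi^2+O(n|\varphi|^3).$$
For $|\varphi|\geq\varphi_0$ the integrand is $O(t^{\lambda(p)}e^{-\eta n})$. If $x>0$, this follows from (\ref{eq:E2}). If $x=0$, it follows from (\ref{eq:E1}), because $\mathrm{Re}\,\lambda(pe^{i\varphi})-\lambda(p)=\kappa p(\cos\varphi-1)+O(p^2)$. Laplace's method and (\ref{eq:E1}) now give
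\begin{equation}\label{eq:saddle}
u_{n-j}(t-s,w)\sim p^jh_p(w)\,\frac{p^{-n}\,t^{\lambda(p)}}{\sqrt{2\pi\ell pc'(p)}},
\end{equation}
and the result follows.

\subsection{The case $x=+\infty$}

In this range we do not obtain an equivalent of $u_n$, and we prove the ratio limit directly. We work with the tails $v_n(t,z)$, which increase in $t$ and decrease in $n$. Let
$$D=\{1\leq|w|\leq2\},\qquad G_n(t)=\int_Dv_n(t,w)\,dw .$$
The first step is a Harnack inequality which is uniform in $n$ and $t$.

\begin{lemma}\label{lem:harnack}
There are constants $C$ and $\eps_z>0$ such that, for $t\geq2$, $n\in\mathbb Z$, $j\in\N$ and $z\in E$,
\begin{equation}\label{eq:harnack}
v_n(t,z)\geq\eps_zG_n(t),\qquad v_{n-j}(t,z)\leq C^{j+1}(2+1/|z|)^C\,G_n(t).
\end{equation}
Moreover $G_n(t)\geq G_n(2)\geq p_*^{-n}e^{-o(n)}$ as $n\to+\infty$.
\end{lemma}

\begin{proof}
Ask that $Z_{1/3}\in O$, $Z_{2/3}\in-O$ and $Z_1\in\delta_{1/4}D$, the signs being now taken into account. This forces $N_1\geq1$. Gaussian densities are bounded below on compact sets, so for $t\geq2$
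$$v_n(t,z)\geq\eps_z4^d\int_{\delta_{1/4}D}v_{n-1}(t-1,w)\,dw=\eps_zG_{n-1}(4(t-1))\geq\eps_zG_{n-1}(2t),$$
with $\eps_z$ bounded below on $D$. This proves the first inequality. Integrating over $D$ gives $G_{n-1}(2t)\leq CG_n(t)$. By iteration and monotonicity,
\begin{equation}\label{eq:doubling}
G_{n-j}(rt)\leq C^{j+1}(1+r)^C\,G_n(t)\qquad(t\geq2,\ r>0).
\end{equation}

Fix $n_0$, and let $\Theta$ be the supremum of $v_n(t,\omega)/G_n(t)$ over $\omega\in\Sigma$, $t\geq2$ and $n\leq n_0$. It is finite, since $G_n(t)\geq G_{n_0}(2)>0$. Scaling, monotonicity in $t$ and (\ref{eq:doubling}) give, for $n\leq n_0$,
$$v_{n-j}(t,w)\leq\Theta\,G_{n-j}\big(t(1+1/|w|)\big)\leq\Theta\,C^{j+1}(2+1/|w|)^C\,G_n(t).$$
It remains to bound $\Theta$ independently of $n_0$. Since $N_t\leq N_{\sigma+t}$, we have $v_n(t,\omega)\leq\E_\omega[v_{n-N_\sigma}(t,Z_\sigma)]$. We split this expectation along $\Omega_R$, with $R$ an integer, and use (\ref{eq:OmegaR}):
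$$v_n(t,\omega)\leq C_R\int_{1/R\leq|w|\leq R}v_{n-R}(t,w)\,dw+\Theta\,G_n(t)\,\E_\omega\big[C^{N_\sigma+1}(2+1/|Z_\sigma|)^C;\ \Omega_R^c\big].$$
Cover the domain of integration by finitely many dilates of $D$. By (\ref{eq:doubling}), the first term is at most $C'_RG_n(t)$. By (\ref{eq:mom}) and (\ref{eq:OmegaR}), the last expectation is at most $1/2$ for a large $R$ which does not depend on $n_0$. Thus $\Theta\leq2C'_R$.

Finally, fix $y>c(1)$ and $\omega\in\Sigma$, and let $t'=e^{n/y}$. Since $\pp(y)<p_*$ and $\lambda(\pp(y))>0$, formula (\ref{eq:saddle}) gives $u_n(t',\omega)\geq p_*^{-n}$ for large $n$. On the other hand, (\ref{eq:harnack}) and (\ref{eq:doubling}) give $u_n(t',\omega)\leq CG_n(t')\leq Ce^{Cn/y}G_n(2)$, with $C$ independent of $y$. As $y$ is arbitrary, the last assertion follows.
\end{proof}

From now on, $t\to+\infty$ and $n/\ln t\to+\infty$.

\begin{lemma}\label{lem:bern}
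For every $z\in E$, we have $v_{n+1}(t,z)/v_n(t,z)\to1/p_*$.
\end{lemma}

\begin{proof}
By (\ref{eq:mom}), $\E_z[(4p_*)^{N_{\sigma_k}}]\leq C^k$. So if $k=\lfloor\alpha n\rfloor$, with $\alpha>0$ fixed and small enough,
\begin{equation}\label{eq:err1}
\Pb_z(N_t\geq n,\ \sigma_k>t)\leq\Pb_z(N_{\sigma_k}\geq n)\leq(2p_*)^{-n}.
\end{equation}

Rescale each of the first $k$ steps so that it starts from a point $\omega\in\Sigma$. By Lemma \ref{lem:minor}, the law of its duration, endpoint and number of zeros dominates the measure
$$\eps\,1_{I\times O}\,dt\,dw\otimes\big(1_{\{j(\omega)\}}+1_{\{j(\omega)+1\}}\big).$$
Using extra randomness, we \emph{mark} the step with probability equal to the density of this measure with respect to that law. A marked step has $j(\omega)+\xi$ zeros, where $\xi$ is a fair Bernoulli variable independent of the duration and of the endpoint modulo sign. Let $\Gamma$ be the number of marked steps and $S$ the sum of their $\xi$'s.

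Let $\mathcal H$ be generated by the durations, endpoints and marks of the $k$ steps, by the numbers of zeros of the unmarked steps, and by the path after $\sigma_k$, all taken modulo sign. Given $\mathcal H$, the variable $S$ is binomial with parameters $(\Gamma,1/2)$. On $\{\sigma_k\leq t\}$, the difference $N_t-S$ is $\mathcal H$-measurable. Hence, on this event and for $0\leq i\leq\Gamma$,
\begin{equation}\label{eq:binom}
\Pb_z(N_t\geq n+1,\ S=i+1\,|\,\mathcal H)=\frac{\Gamma-i}{i+1}\ \Pb_z(N_t\geq n,\ S=i\,|\,\mathcal H).
\end{equation}

Keep the same marking rule under $\widehat\Pb_z$. Each step is then marked with conditional probability at least some $2\beta>0$. Given the marks, the $\xi$'s are independent Bernoulli variables with parameter $q=p_*/(1+p_*)$. Fix a small $\eps'>0$, and let
$$\mathcal G=\{\Gamma\geq\beta k,\ |S-q\Gamma|\leq\eps'\Gamma\}.$$
The Azuma--Hoeffding inequality gives $\widehat\Pb_z(\mathcal G^c)\leq Ce^{-\eta n}$.

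The variables $|Z_t|/t$, $t\geq1$, have a uniformly bounded exponential moment. So $\Pb_z(|Z_t|>C_0nt)\leq(2p_*)^{-n}$ for some $C_0$. On $\{N_t\geq n,\ |Z_t|\leq C_0nt\}$ we have $M_t\geq C^{-1}p_*^n(nt)^{-b}$. Also $\E_z[M_t;\sigma_k\leq t,\mathcal G^c]\leq h_*(z)\widehat\Pb_z(\mathcal G^c)$ by optional stopping. Together with (\ref{eq:err1}), this gives
$$\Delta:=\Pb_z\big(\{N_t\geq n\}\cap(\{\sigma_k>t\}\cup\mathcal G^c)\big)\leq2(2p_*)^{-n}+C(nt)^bp_*^{-n}e^{-\eta n}.$$
Since $\ln t=o(n)$, Lemma \ref{lem:harnack} shows that $\Delta=o(v_n(t,z))$.

Now sum (\ref{eq:binom}) over the $i$ with $|i-q\Gamma|\leq2\eps'\Gamma$, and integrate over $\{\sigma_k\leq t,\ \Gamma\geq\beta k\}$. For large $n$, all the factors $(\Gamma-i)/(i+1)$ equal $1/p_*+O(\eps')$. Moreover, on $\mathcal G$ both $S$ and $S-1$ belong to the range of summation. We obtain
$$v_{n+1}(t,z)+O(\Delta)=\big(1/p_*+O(\eps')\big)\big(v_n(t,z)+O(\Delta)\big).$$
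As $\eps'$ is arbitrary, the lemma is proved.
\end{proof}

We can now finish the proof. Let $H_{t,n}=v_n(t,\cdot)/G_n(t)$. By (\ref{eq:harnack}), these functions are bounded by $W_0(w)=C(2+1/|w|)^C$. Along a subsequence, $H_{t,n}/W_0\to H/W_0$ weakly-$*$ in $L^\infty(E)$, where $0\leq H\leq W_0$ and $\int_DH=1$.

Fix $z\in E$ and $r>1$. The strong Markov property, monotonicity in $t$ and scaling give
$$\E_z\big[v_{n-N_\sigma}(t,\delta_rZ_\sigma);\ \sigma\leq t-t/r\big]\leq v_n(t,z)\leq\E_z\big[v_{n-N_\sigma}(t,Z_\sigma)\big].$$
Divide by $G_n(t)$. By Lemma \ref{lem:bern}, $v_{n-j}(t,w)/G_n(t)-p_*^jH_{t,n}(w)\to0$ for all $j$ and $w$. Dominated convergence applies, thanks to (\ref{eq:harnack}) and (\ref{eq:mom}). Since $Z_\sigma$ has a density, the weak-$*$ convergence yields
$$L^{p_*}(H\circ\delta_r)(z)\leq\liminf H_{t,n}(z)\leq\limsup H_{t,n}(z)\leq L^{p_*}H(z).$$
As $r\downarrow1$, $H\circ\delta_r\to H$ locally in measure, and these functions are dominated by $W_0$. So $H_{t,n}\to\widetilde H:=L^{p_*}H$ at every point.

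It follows that $H=\widetilde H$ a.e., hence $L^{p_*}\widetilde H=\widetilde H$ everywhere. By Lemma \ref{lem:crit} $ii)$, $\widetilde H=h_*/\int_Dh_*$. This limit does not depend on the subsequence, so
$$\frac{v_n(t,w)}{v_n(t,z)}\longrightarrow\frac{h_*(w)}{h_*(z)}\qquad(z,w\in E).$$
For $r>1$ and large $t$, we have $v_n(t,\delta_rw)\leq v_n(t-s,w)\leq v_n(t,w)$, and $h_*(\delta_rw)=r^{-b}h_*(w)$. So the same limit holds with $v_n(t-s,w)$ in the numerator. Lastly, Lemma \ref{lem:bern} gives
$$u_{n-j}(t-s,w)\sim(1-1/p_*)\,p_*^j\,v_n(t-s,w),\qquad u_n(t,z)\sim(1-1/p_*)\,v_n(t,z).$$
The ratio of these two quantities tends to $p_*^jh_*(w)/h_*(z)$, as required.\qed

\begin{thebibliography}{99}

\bibitem{Atk} G. Atkinson. Recurrence of co-cycles and random walks. \emph{J. London Math. Soc. (2)} 13, 1976.

\bibitem{AW} J.-M. Aza\"\i s and M. Wschebor. \emph{Level sets and extrema of random processes and fields}. Wiley, 2009.

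\bibitem{BDW} M. B\"ar, J. Duraj and V. Wachtel. Invariance principles for integrated random walks conditioned to stay positive. arXiv:2007.13211.

\bibitem{Bur} T. W. Burkhardt. Dynamics of absorption of a randomly accelerated particle. \emph{J. Phys. A} 33, 2000.

\bibitem{DW} D. Denisov and V. Wachtel. Exit times for integrated random walks. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 51, 2015.

\bibitem{DGL} G. De Smedt, C. Godr\`eche and J. M. Luck. Partial survival and inelastic collapse for a randomly accelerated particle. \emph{Europhys. Lett.} 53, 2001.

\bibitem{GJW} P. Groeneboom, G. Jongbloed and J. A. Wellner. Integrated Brownian motion, conditioned to be positive. \emph{Ann. Probab.} 27, 1999.

\bibitem{Kato} T. Kato. \emph{Perturbation theory for linear operators}. Springer, 1966.

\bibitem{Lac} A. Lachal. Les temps de passage successifs de l'int\'egrale du mouvement brownien. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 33, 1997.

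\bibitem{MB} S. N. Majumdar and A. J. Bray. Persistence with partial survival. \emph{Phys. Rev. Lett.} 81, 1998.

\bibitem{McD} D. R. McDonald. On local limit theorem for integer-valued random variables. \emph{Theory Probab. Appl.} 24, 1979.

\bibitem{McK} H. P. McKean. A winding problem for a resonator driven by a white noise. \emph{J. Math. Kyoto Univ.} 2, 1963.

\bibitem{Nag} S. V. Nagaev. Some limit theorems for stationary Markov chains. \emph{Theory Probab. Appl.} 2, 1957.

\bibitem{NRY} J. Najnudel, B. Roynette and M. Yor. \emph{A global view of Brownian penalisations}. MSJ Memoirs 19, 2009.

\bibitem{NN} P. Ney and E. Nummelin. Markov additive processes I. Eigenvalue properties and limit theorems. \emph{Ann. Probab.} 15, 1987.

\bibitem{Pro} C. Profeta. Some limiting laws associated with the integrated Brownian motion. \emph{ESAIM Probab. Stat.} 19, 2015. arXiv:1307.1395.

\bibitem{PS} C. Profeta and T. Simon. Windings of the stable Kolmogorov process. \emph{ALEA} 12, 2015.

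\bibitem{RVY} B. Roynette, P. Vallois and M. Yor. Some penalisations of the Wiener measure. \emph{Jpn. J. Math.} 1, 2006.

\bibitem{RY} B. Roynette and M. Yor. \emph{Penalising Brownian paths}. Lecture Notes in Mathematics 1969, Springer, 2009.

\bibitem{Sch} H. H. Schaefer. \emph{Banach lattices and positive operators}. Springer, 1974.

\bibitem{Sel} A. Selberg. Note on a paper by L. G. Sathe. \emph{J. Indian Math. Soc.} 18, 1954.

\end{thebibliography}

\end{document}
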